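\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\Dsat}{\mathsf{D}}
\title[A short proof of deletion-induced saturation]{A short proof of finite deletion-induced saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A deletion host for a graph $H$ is a finite graph with at least one edge which has no induced copy of $H$, but acquires one whenever an edge is removed. Fan, Hajebi, Hajebi and Spirkl conjectured that every non-complete graph has a deletion host, and Liu gave a computer-assisted proof. We give a short proof that uses no computation and no result from the research literature. An elementary finite group lets us glue copies of $H+e$ along edges in a locally tree-like way. Comparing the small cuts of $H$ with those of its complement shows that this gluing yields a host unless $H$ is the $2\times3$ grid or the complement of a bipartite graph with no induced $2K_2$ or $K_{3,3}$. For these targets we use a doubled hexagon, Kneser graphs, and a variant of F\"uredi's $K_{2,t+1}$-free graph.
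\end{abstract}
\maketitle

\section{Introduction}

Induced saturation concerns graphs in which the absence of an induced subgraph is destroyed by changing a single pair of vertices. The subject goes back to Martin and Smith~\cite{MS}. If both additions and deletions must create the target, then finite hosts exist for many targets~\cite{AC,BE}, but not for the path $P_4$~\cite{MS}. Bonamy, Groenland, Johnston, Morrison and Scott~\cite{BGJMS} showed that countably infinite hosts exist for all targets that are neither complete nor edgeless. Fan, Hajebi, Hajebi and Spirkl~\cite[Conjecture~1.7]{FHHS} conjectured that, when only deletions are considered, every non-complete target has a finite host.

Following~\cite{Liu}, we call a finite graph $G$ a \emph{deletion host} for $H$ if
\[
 E(G)\ne\varnothing,\qquad G\text{ has no induced }H,\qquad
 G-f\text{ has an induced }H\text{ for all }f\in E(G),
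\]
and we write $\Dsat(H)$ when one exists. Liu~\cite{Liu} proved the conjecture.

\begin{theorem}[Liu]\label{thm:main}
For every finite simple graph $H$, the property $\Dsat(H)$ holds exactly when $H$ is non-complete.
\end{theorem}

The proof in~\cite{Liu}, which is the only earlier one known to us, draws on three other papers. It uses the strengthened Herwig--Lascar theorem of Auinger, Bitterlich and Otto~\cite{ABO}, the structure theory of $3^*$-cores from~\cite{BGJMS}, and six results from~\cite{FHHS}, among them the case analysis of all graphs with at most six vertices. It also uses a computer for a lemma on bipartite graphs, for a classification of targets with $7$ to $11$ vertices, and for the verification of sporadic hosts. The proof given here needs none of these ingredients. It assumes only textbook facts about graphs, free products and finite fields.

We keep one idea from~\cite{Liu}: glue copies of $H+e$ along edges, and then pass to an extremal $H$-free graph in which these copies survive. Our Lemma~\ref{lem:completion} and Theorem~\ref{thm:criterion} are restatements of~\cite[Lemma~4.3 and Theorems~4.4--4.5]{Liu}, and we prove them from scratch. The finite group required for this is built by Otto's method of amalgamated chains of Cayley graphs~\cite{Otto12,Otto18}, which he developed for locally acyclic hypergraph covers. Since our copies overlap in at most two vertices, his induction collapses to a single estimate of orbit sizes.

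The main simplification is in the use of the gluing criterion. If the criterion fails for a maximal piece of $H$ without small cuts, then $H$ contains a second copy of that piece. When the piece has five or more vertices, the two copies produce a larger piece in the complement, and the same argument applies there. So all such pieces have at most four vertices, and the structure of $H$ follows quickly. The underlying observation, that a small cut with two large sides forces high connectivity in the complement, also appears in~\cite{BGJMS}. The other new step is the treatment of the remaining infinite family by a variant of a graph of F\"uredi~\cite{Furedi}. This one construction covers the targets for which~\cite{Liu} uses halved cubes and a $30$-vertex circulant.

Section~\ref{sec:prelim} contains the notation and two elementary lemmas. Sections~\ref{sec:groups} and~\ref{sec:criterion} prove the gluing criterion, and Section~\ref{sec:reduction} determines the targets that can escape it. These are treated in Sections~\ref{sec:bipartite} and~\ref{sec:domino}. Section~\ref{sec:conclusion} completes the proof.

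\section{Notation and elementary inputs}\label{sec:prelim}

Graphs are finite and simple, and \emph{$H$-free} refers to induced subgraphs. The complement of $G$ is $\comp G$, and $[n]=\{1,\ldots,n\}$. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. Groups act on the right.

A \emph{seam} of $G$ is a clique with zero, one or two vertices. Let $(S,P,Q)$ be a partition of a set $X\subseteq V(G)$ in which $S$ is a seam and $P,Q$ are nonempty. It is a \emph{$0$-cut} of $X$ if $P$ is anticomplete to $Q$, and a \emph{$1$-cut} if $P$ is complete to $Q$. The set $X$ is \emph{$i$-solid} if it has no $i$-cut. Thus $X$ is $0$-solid when removing a seam of $G$ never leaves $G[X]$ with two or more components, and $1$-solid when the same is true of $\comp G[X]$. Restricting a cut to a subset shows that
\begin{equation}\label{eq:side}
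 \text{if $(S,P,Q)$ is an $i$-cut of $X$, each $i$-solid subset of $X$ lies in $P\cup S$ or in $Q\cup S$.}
\end{equation}

\begin{lemma}[Completion]\label{lem:completion}
Let $G_0$ and $G_1$ be graphs on the same vertex set, with $\varnothing\ne E(G_0)\subseteq E(G_1)$, at least one of which is $H$-free. Suppose every edge $f$ of $G_0$ lies in a vertex set $W$ such that $G_0[W]=G_1[W]$ and $G_0[W]-f\cong H$. Then $\Dsat(H)$ holds.
\end{lemma}
\begin{proof}
Among the $H$-free graphs $G$ with $G_0\subseteq G\subseteq G_1$, take one with the fewest edges. Deleting an edge of $G_0$ from $G$ creates $H$ on the corresponding set $W$. Deleting any other edge creates $H$ by minimality.
\end{proof}

For $k\ge0$ and $h\ge2$, let $B(k,h)$ be the following Kneser graph with repeated vertices. Its vertices are the pairs $(X,j)$, where $X$ is a $k$-subset of $[hk]$ and $j\in[h]$. Distinct vertices $(X,j)$ and $(X',j')$ are adjacent when $X\cap X'=\varnothing$. Kneser graphs also serve as deletion hosts in~\cite{FHHS}.

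\begin{lemma}[Kneser graphs]\label{lem:kneser}
The graph $B(k,h)$ is edge-transitive, and its complement is $K_{1,k+1}$-free. It contains an induced copy of every $h$-vertex graph $A$ whose complement has maximum degree at most $k$.
\end{lemma}
\begin{proof}
For transitivity, permute $[hk]$ and permute the vertices with a given first coordinate. The second claim holds because a $k$-set cannot meet $k+1$ pairwise disjoint sets. To embed $A$, assign to each vertex the set of nonedges incident with it, and pad this set to size $k$ with elements used nowhere else. At most $hk$ elements occur, and two vertices receive disjoint sets exactly when they are adjacent. Give the vertices distinct second coordinates.
\end{proof}

\section{Finite groups and coset cycles}\label{sec:groups}

The next lemma is the form of Otto's coset acyclicity~\cite{Otto12,Otto18} that we need.

\begin{lemma}[Short coset cycles]\label{lem:group}
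Let $I$ and $\Omega$ be nonempty finite sets and let $h\ge2$. For each unordered pair $uv$ of distinct elements of $I$, let $Z_{uv}$ be a group of permutations of $\Omega$. There is a finite group $\Gamma$ acting on $\Omega$ which contains a copy of each $Z_{uv}$, acting in the given way, and has the following properties. Here $\Gamma_v=\langle Z_{uv}:u\ne v\rangle\le\Gamma$.
\begin{enumerate}
\item[(a)] For each pair $\sigma$, some homomorphism $\Gamma\to Z_\sigma$ is the identity on $Z_\sigma$ and is trivial on every $Z_\tau$ with $\tau\ne\sigma$.
\item[(b)] Let $2\le k\le h$, and let $v_1,\ldots,v_k\in I$ satisfy $v_i\ne v_{i+1}$, with indices modulo $k$. If $\gamma_i\in\Gamma_{v_i}$ and $\gamma_1\cdots\gamma_k=1$, then $\gamma_i\in Z_{v_{i-1}v_i}Z_{v_iv_{i+1}}$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi$ be the free product of all the groups $Z_{uv}$, let $\Phi_v=\langle Z_{uv}:u\ne v\rangle\le\Phi$, and put $M=h\cdot|\Omega|!$. Let $N_v$ be the intersection of the kernels of all actions of $\Phi_v$ on at most $M$ points. A finitely generated group has only finitely many actions on a given finite set, so $R_v=\Phi_v/N_v$ is finite. Call an action of $\Phi$ \emph{admissible} if every $N_v$ acts trivially. Define $\Gamma$ as the quotient of $\Phi$ by the intersection of the kernels of all admissible actions on at most $M+h\max_v|R_v|$ points. Then $\Gamma$ is finite, and $\Gamma_v$ is a quotient of $R_v$.

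Every action of $\Phi$ on at most $M$ points is admissible. This applies to the action on $\Omega$, and to the action on $Z_\sigma$ by right multiplication through the projection $\Phi\to Z_\sigma$ that kills the other factors. Hence $\Gamma$ acts on $\Omega$, each $Z_\sigma$ embeds in $\Gamma$, and (a) holds. It follows that the factors of $\Phi_v$ embed in $R_v$ and have pairwise trivial intersections there.

Suppose that $\gamma_1,\ldots,\gamma_k$ violate (b), and lift each $\gamma_i$ to $r_i\in R_{v_i}$. Then $r_i\notin Z_{v_{i-1}v_i}Z_{v_iv_{i+1}}$, that is,
\begin{equation}\label{eq:disjoint}
 Z_{v_{i-1}v_i}\cap r_iZ_{v_iv_{i+1}}=\varnothing\qquad\text{in }R_{v_i}.
\end{equation}
Take disjoint copies $Y_i$ of the sets $R_{v_i}$. For $1\le i<k$ and $z\in Z_{v_iv_{i+1}}$, identify $r_iz\in Y_i$ with $z\in Y_{i+1}$. Call the resulting set $Y$. By~\eqref{eq:disjoint}, no point takes part in two identifications, so $Y_i\cap Y_j=\varnothing$ when $|i-j|>1$. Let $Z_\sigma$ act by right multiplication on each $Y_i$ with $v_i\in\sigma$, and let it fix all remaining points. Two of these rules apply on $Y_i\cap Y_{i+1}$ only when $\sigma=v_iv_{i+1}$, and then they agree. So $\Phi$ acts on $Y$, and $\Phi_{v_i}$ acts on $Y_i$ by right multiplication.

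We claim that this action is admissible. Fix $v\in I$. The sets $Y_i$ with $v_i=v$ are $\Phi_v$-orbits on which $N_v$ acts trivially. It suffices to show that any other $\Phi_v$-orbit $O$ has at most $M$ points. If $y\in O\cap Y_j$, then $v_j\ne v$; call the coset $yZ_{vv_j}\subseteq O\cap Y_j$ a \emph{cell of level $j$}. The cells cover $O$, and a factor of $\Phi_v$ can move a point of $O$ only within a cell. Hence the intersection graph of the cells is connected. Distinct cells can meet only if their levels differ by one. If a cell of level $j$ meets $Y_l$, where $l=j\pm1$, then $v_l\ne v$. Since $Y_j\cap Y_l$ is a coset of $Z_{v_jv_l}$, and $Z_{v_jv_l}\cap Z_{vv_j}$ is trivial, the cell has just one point in $Y_l$. Thus each cell meets at most one cell on each neighboring level. Levels are therefore strictly monotone along paths in the intersection graph, and there is at most one cell per level. This gives $|O|\le k\cdot|\Omega|!\le M$, as claimed.

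Since $|Y|\le h\max_v|R_v|$, the group $\Gamma$ acts on $Y$. The element $\gamma_i$ sends $1\in Y_i$ to $r_i\in Y_i$, which for $i<k$ is the point $1\in Y_{i+1}$. So $\gamma_1\cdots\gamma_k$ sends $1\in Y_1$ into $Y_k$. By~\eqref{eq:disjoint}, the point $1\in Y_1$ lies in no other $Y_j$. This contradicts $\gamma_1\cdots\gamma_k=1$.
\end{proof}

\section{Finite amalgamation and the gluing criterion}\label{sec:criterion}

\subsection{A finite system of bags}

\begin{proposition}[Finite amalgamation]\label{prop:bags}
Let $A$ be a graph on $h$ vertices with a marked edge $e$. There is a finite nonempty family of copies of $(A,e)$, called \emph{bags}, with the following properties.
\begin{enumerate}
\item The intersection of two bags is a seam of each.
\item Every edge of a bag is the marked edge of some bag.
\item Every set $X$ of at most $h$ vertices that lies in no single bag has a partition $(S,P,Q)$ such that $S$ is a seam of a bag, $P$ and $Q$ are nonempty, and no bag meets both $P$ and $Q$.
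\end{enumerate}
\end{proposition}
\begin{proof}
Let $B=B(h,h)$, and let $\Omega$ be the set of induced embeddings of $A$ into $B$. For an edge $\sigma$ of $B$, let $\Omega_\sigma$ consist of the embeddings whose image contains both ends of $\sigma$. By Lemma~\ref{lem:kneser}, some member of $\Omega_\sigma$ maps $e$ to $\sigma$. Let $Z_\sigma$ be the symmetric group of $\Omega_\sigma$, fixing the rest of $\Omega$. For a nonedge $\sigma$, let $Z_\sigma$ be trivial. Take $\Gamma$ from Lemma~\ref{lem:group}, with $I=V(B)$. The case $k=2$ of (b) gives
\begin{equation}\label{eq:intersection}
 \Gamma_u\cap\Gamma_v=Z_{uv}\qquad(u\ne v).
\end{equation}

Fix $\omega\in\Omega$. For each $g\in\Gamma$, the bag $A_g$ has vertex set
\[
 \{(v,g\Gamma_v): v\text{ lies in the image of }\omega g\},
\]
with the edges and the marked edge carried over from $A$ by the embedding $\omega g$. Call $v$ the \emph{color} of $(v,g\Gamma_v)$. Vertices of a bag have distinct colors, and are adjacent in that bag exactly when their colors are adjacent in $B$. The group $\Gamma_v$ preserves the set of embeddings whose image contains $v$, because each $Z_{uv}$ does. Therefore
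\begin{equation}\label{eq:membership}
 \text{a vertex of $A_g$ with color $v$ lies in $A_{g'}$ if and only if }g^{-1}g'\in\Gamma_v.
\end{equation}

If $g\ne g'$ and the bags $A_g,A_{g'}$ share vertices of colors $u\ne v$, then $1\ne g^{-1}g'\in Z_{uv}$ by~\eqref{eq:intersection}. So $uv$ is an edge of $B$, and by (a) no other pair of colors can be shared. This proves (1). If an edge of $A_g$ has the pair of colors $\sigma$, choose $z\in Z_\sigma$ such that $\omega gz$ maps $e$ to $\sigma$. That edge is then the marked edge of $A_{gz}$, which proves (2).

For (3), let $J$ be the graph in which two vertices are adjacent when they share a bag.

\emph{Every cycle $x_1\ldots x_k$ of $J$ with $k\le h$ has three consecutive vertices in one bag.} Let $v_i$ be the color of $x_i$, and let $A_{g_i}$ contain $x_i$ and $x_{i+1}$. The elements $g_{i-1}^{-1}g_i\in\Gamma_{v_i}$ have product $1$. By (b), some $g_{i-1}^{-1}g_i$ equals $zz'$ with $z\in Z_{v_{i-1}v_i}$ and $z'\in Z_{v_iv_{i+1}}$. By~\eqref{eq:membership}, the bag with index $g_{i-1}z=g_i(z')^{-1}$ contains $x_{i-1},x_i,x_{i+1}$. In particular, $J[X]$ has no induced cycle of length four or more, and each of its triangles lies in a bag.

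\emph{Every clique of $J[X]$ lies in a bag.} First take a clique $\{x,y_1,y_2,y_3\}$, with colors $v,u_1,u_2,u_3$. Let $A_{g_i}$ contain $x,y_i,y_{i+1}$, with indices modulo $3$. The three elements $g_{i-1}^{-1}g_i\in Z_{vu_i}$ have product $1$, so by (a) each is trivial. Thus the four vertices lie in one bag. In a larger clique, fix a triangle. The bag containing it is unique by (1), and so contains every other vertex of the clique.

Consequently $X$ is not a clique of $J$. Choose nonadjacent vertices $a,b$ of $J[X]$ whose set $S$ of common neighbors in $X$ is as large as possible. Since $J[X]$ has no induced $C_4$, the set $S$ is a clique. The cliques $S\cup\{a\}$ and $S\cup\{b\}$ lie in different bags, so $S$ is a seam of a bag by (1). Suppose that $J[X]-S$ contains a path from $a$ to $b$, and let $a=p_0,p_1,\ldots,p_l=b$ be a shortest one. Each $s\in S$ is adjacent to every $p_j$; otherwise $s$ and the subpath between two successive neighbors of $s$ would form an induced cycle of length at least four. Then the nonadjacent vertices $p_0,p_2$ have all of $S\cup\{p_1\}$ as common neighbors, contrary to the choice of $a,b$. Hence we can take $P$ to be the component of $J[X]-S$ containing $a$, and $Q=X\setminus(S\cup P)$.
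\end{proof}

\subsection{The criterion}

\begin{theorem}[Gluing criterion]\label{thm:criterion}
Let $i\in\{0,1\}$, let $C$ be an $i$-solid set of $H$, and let $e$ be a nonedge of $H$. If $H+e$ is $H[C]$-free, then $\Dsat(H)$ holds.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:bags} to $A=H+e$, with $e$ marked. Let $G_0$ be the union of the bags, and obtain $G_1$ from $G_0$ by joining all pairs that share no bag. By (1), every bag is an induced subgraph of both graphs. An induced copy of $H[C]$ in $G_i$ cannot lie in a bag, since $A$ is $H[C]$-free. By (3) it would then have an $i$-cut, which is also impossible. So $G_i$ is $H[C]$-free, and hence $H$-free. By (2), Lemma~\ref{lem:completion} applies with the bags as the sets $W$.
\end{proof}

\section{Reduction to bipartite complements}\label{sec:reduction}

Throughout this section, $H$ is a non-complete graph \emph{with no deletion host}, and $F=\comp H$. Seams, cuts and solid sets are taken in $H$ unless stated otherwise. The \emph{domino} is the $2\times3$ grid, formed by two $4$-cycles sharing an edge.

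\subsection{Solid sets are small}

\begin{lemma}[Duplication]\label{lem:duplicate}
Let $C$ be an inclusion-maximal $i$-solid set, and suppose $C$ is not a clique. Then there are a set $C'$ with $H[C']\cong H[C]$ and an $i$-cut $(S,P,Q)$ of $C\cup C'$ such that $C\subseteq P\cup S$ and $C'\subseteq Q\cup S$.
\end{lemma}
\begin{proof}
Let $e$ be a nonedge inside $C$. By Theorem~\ref{thm:criterion}, some set $C'$ induces a copy of $H[C]$ in $H+e$. Counting edges gives $C'\ne C$. By maximality, $C\cup C'$ has an $i$-cut $(S,P,Q)$ in $H$, and by~\eqref{eq:side} we may assume $C\subseteq P\cup S$. Then $Q\subseteq C'$. Since $e$ has no end in $Q$, the same partition is an $i$-cut in $H+e$, where $C'$ is $i$-solid. So $C'\subseteq Q\cup S$. Finally, $S$ is a clique of $H$, so $e$ has an end in $P$. That end is outside $C'$, and therefore $H[C']=(H+e)[C']\cong H[C]$.
\end{proof}

Because $K_{3,3}$ and all larger complete bipartite graphs are $3$-connected, disjoint sets $P,Q$ with $|P|,|Q|\ge3$ satisfy
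\begin{equation}\label{eq:K33}
 P\cup Q\text{ is }
 \begin{cases}
 \text{$0$-solid}&\text{if $P$ is complete to $Q$},\\
 \text{$1$-solid}&\text{if $P$ is anticomplete to $Q$}.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:small}
Every $0$-solid or $1$-solid set with at least five vertices is a clique.
\end{lemma}
\begin{proof}
Let $C$ be a largest counterexample of either type, say $i$-solid. Lemma~\ref{lem:duplicate} gives an $i$-cut $(S,P,Q)$ with $P=C\setminus S$ and $|P|,|Q|\ge|C|-2\ge3$. By~\eqref{eq:K33}, the set $P\cup Q$ is $(1-i)$-solid. It has at least $2|C|-4>|C|$ vertices, so it is a clique. This forces $i=1$. But then, for any $p\in P$, the partition $(C\cap S,\{p\},P\setminus\{p\})$ is a $1$-cut of $C$, a contradiction.
\end{proof}

\subsection{Four-cycles and the remaining targets}

\begin{lemma}\label{lem:C4}
If $H$ contains an induced $C_4$, then $H$ is the domino.
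\end{lemma}
\begin{proof}
Suppose that $C$ induces a $4$-cycle and $H$ is not the domino. The set $C$ is $0$-solid, and is maximal by Lemma~\ref{lem:small}. Lemma~\ref{lem:duplicate} gives a second induced $4$-cycle $C'$ and a $0$-cut $(S,P,Q)$ of $X=C\cup C'$ with
\begin{equation}\label{eq:two-cycles}
 C\subseteq P\cup S,\qquad C'\subseteq Q\cup S.
\end{equation}

We first arrange that $|X|\ge7$. If $|X|\le6$, then $C\cap C'=S$ is an edge and $H[X]$ is a domino, which is disconnected by no seam other than $S$. Choose $x\notin X$, and suppose $x$ has neighbors in both $P$ and $Q$. These two neighbors are nonadjacent, so no seam contains both, and $x$ joins the two components of $H[X]-S$. Hence $X\cup\{x\}$ is $0$-solid, contrary to Lemma~\ref{lem:small}. We can therefore add $x$ to $X$ and to one of $P,Q$, keeping a $0$-cut that satisfies~\eqref{eq:two-cycles}.

By~\eqref{eq:K33} and Lemma~\ref{lem:small}, one of $P,Q$ has at most two vertices. By symmetry let it be $Q$. Then $C'=Q\cup S$, $|Q|=|S|=2$ and $|P|\ge3$.

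If a vertex $y\notin C$ were adjacent in $H$ to two opposite vertices of $C$, then $C\cup\{y\}$ would be $0$-solid, contrary to Lemma~\ref{lem:small}. So each such $y$ has an $F$-neighbor in each of the two edges of $F[C]$. Since $|P\cup S|\ge5$, it follows that $F[P\cup S]$ is connected. As $S$ is independent in $F$, each $s\in S$ has an $F$-neighbor in $P$. It also has one in $Q$, namely the vertex opposite to it in $C'$.

Now let $T\subseteq X$ be any seam. If $T=Q$, then $F[X]-T=F[P\cup S]$ is connected. Otherwise $P\setminus T$ and $Q\setminus T$ are nonempty, and they are complete to each other in $F$. Each $s\in S\setminus T$ keeps an $F$-neighbor in their union, because the seam $T$ cannot meet both $P$ and $Q$. Again $F[X]-T$ is connected. Thus $X$ is $1$-solid, contrary to Lemma~\ref{lem:small}.
\end{proof}

\begin{proposition}\label{prop:reduction}
Either $H$ is the domino, or $F$ is bipartite, $2K_2$-free and $K_{3,3}$-free.
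\end{proposition}
\begin{proof}
Suppose $H$ is not the domino. By Lemma~\ref{lem:C4} it is $C_4$-free, so $F$ is $2K_2$-free. By~\eqref{eq:K33} and Lemma~\ref{lem:small}, $F$ is $K_{3,3}$-free. It remains to exclude induced odd cycles in $F$.

A triangle of $F$ is a $1$-solid set. Extend it to a maximal one, $C$, and apply Lemma~\ref{lem:duplicate}. Both $C$ and $C'$ contain three pairwise nonadjacent vertices of $H$, at most one of which lies in $S$. Hence each of $P,Q$ contains a nonadjacent pair. As $P$ is complete to $Q$, these pairs induce a $C_4$ in $H$, a contradiction. An induced $C_5$ in $F$ is also an induced $C_5$ in $H$; it is $0$-solid, contrary to Lemma~\ref{lem:small}. Longer induced cycles contain an induced $2K_2$.
\end{proof}

\section{Finite fields and bipartite complements}\label{sec:bipartite}

\begin{proposition}\label{prop:bipartite}
Let $F$ be a bipartite, $2K_2$-free and $K_{3,3}$-free graph with at least one edge. Then $\Dsat(\comp F)$ holds.
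\end{proposition}
\begin{proof}
Put $H=\comp F$ and $h=|V(F)|$, and let $L,R$ be the sides of $F$. Since $F$ is $2K_2$-free, the neighborhoods of the vertices on each side are nested. Choose $u\in L$ and $v\in R$ with largest neighborhoods. Each is adjacent to every non-isolated vertex on the other side; in particular $uv\in E(F)$. Let $F'=F-\{u,v\}$.

Suppose first that $F'$ has no edge, and let $k+1$ be the maximum degree of $F$. Then $F$ is a star or a double star, together with isolated vertices. It contains an induced $K_{1,k+1}$, while $F-uv$ has maximum degree at most $k$. By Lemma~\ref{lem:kneser}, the graph $B(k,h)$ is $H$-free, is edge-transitive, and contains an induced $H+uv$. It is therefore a deletion host.

From now on let $F'$ have maximum degree $t\ge1$. Choose $u'\in L$ and $v'\in R$ in $F'$ as $u,v$ were chosen in $F$. An edge of $F'$ avoiding $u'$ and $v'$ would form a $K_{3,3}$ with $u,v,u',v'$, so every edge of $F'$ meets $\{u',v'\}$. Moreover, a vertex of degree $t$ in $F'$ has $t+1$ common $F$-neighbors with whichever of $u,v$ is on its side.

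\smallskip
\emph{The two graphs.} Take a prime $p\nmid t$, with $p=2$ if $t$ is odd. Let $K_0$ be a finite field of characteristic $p$ over which $X^t-1$ splits, and let $\mu\subseteq K_0$ be the group of its roots. Then $|\mu|=t$ and $-1\in\mu$. Put $q=|K_0|$, and let $K$ be a finite extension of $K_0$ with $|K|>h^2q$. For $x,y\in K^2$, write $[x,y]$ for the determinant with columns $x,y$. The vertices of $G_0$ and $G_1$ are the orbits of $K^2\setminus\{0\}$ under multiplication by $\mu$. Two distinct orbits, represented by $x$ and $y$, are adjacent
\[
 \text{in }G_0\ \text{ if }[x,y]\notin K_0,\qquad\qquad
 \text{in }G_1\ \text{ if }[x,y]\notin\mu.
\]
These conditions are symmetric and independent of the representatives, and $\varnothing\ne E(G_0)\subseteq E(G_1)$.

The graph $\comp{G_1}$ is F\"uredi's graph~\cite{Furedi}, with the determinant replacing the scalar product. Any two of its vertices have at most $t$ common neighbors. Indeed, if their representatives $x,y$ are linearly independent, exactly $t^2$ vectors $z$ satisfy $[x,z],[y,z]\in\mu$, and these form $t$ orbits. If $y=\alpha x$ with $\alpha\notin\mu$, there is no such $z$. Hence $\comp{G_1}$ is $F$-free, and $G_1$ is $H$-free.

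Let $x,y$ represent the ends of an edge of $G_0$, so that $c=[x,y]\notin K_0$. By Lemma~\ref{lem:completion}, it suffices to find a map $\varphi:V(F)\to K^2$ with $\varphi(u)=x$ and $\varphi(v)=y$ such that, for distinct vertices $a,b$,
\begin{equation}\label{eq:embedding}
 [\varphi(a),\varphi(b)]\in\mu\ \text{ if }ab\in E(F-uv),\qquad
 [\varphi(a),\varphi(b)]\notin K_0\ \text{ otherwise}.
\end{equation}
All these determinants are nonzero, so the images are pairwise linearly independent and lie in distinct orbits.

\smallskip
\emph{The non-isolated vertices of $F'$.} For a parameter $\lambda\in K\setminus\{0\}$, put $\rho=1/(\lambda(1-c))$ and
\[
 x_\zeta=\frac{x+\lambda(1-c\zeta)y}{c},\qquad
 y_\zeta=\frac{y+\rho(1-c\zeta)x}{c}\qquad(\zeta\in\mu).
\]
Expanding the determinants gives, for $\zeta,\eta\in\mu$,
\[
 [x_\zeta,y]=[x,y_\eta]=1,\qquad
 [x_\zeta,y_\eta]=\frac1c\left(1-\frac{(1-c\zeta)(1-c\eta)}{1-c}\right)
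 =\zeta\eta-\frac{(1-\zeta)(1-\eta)}{1-c}.
\]
The last value lies in $\mu$ if $\zeta=1$ or $\eta=1$. Otherwise it lies outside $K_0$, because $c$ does. The other determinants are, for $\zeta\ne\eta$,
\begin{align*}
 [x,x_\zeta]&=\lambda(1-c\zeta),&[x_\zeta,x_\eta]&=\lambda(\zeta-\eta),\\
 [y_\zeta,y]&=\rho(1-c\zeta),&[y_\zeta,y_\eta]&=\rho(\eta-\zeta).
\end{align*}
Up to sign there are $t(t+1)<h^2$ of them. Each is a fixed nonzero multiple of $\lambda$ or $\lambda^{-1}$, and so lies in $K_0$ for at most $q$ values of $\lambda$. Choose $\lambda$ so that none lies in $K_0$.

The non-isolated vertices of $F'$ in $L$ are the $F'$-neighbors of $v'$, so there are at most $t$ of them. Map them to distinct vectors $x_\zeta$, with $\varphi(u')=x_1$. Likewise map those in $R$ to distinct vectors $y_\eta$, with $\varphi(v')=y_1$. Two such vertices on opposite sides are adjacent in $F$ exactly when one of them is $u'$ or $v'$. Thus~\eqref{eq:embedding} holds for all vertices mapped so far.

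\smallskip
\emph{The isolated vertices of $F'$.} We map these one at a time. Such a vertex $a$ has at most one neighbor in $F$, which is $u$ or $v$. Let $w$ be the image of that neighbor. If there is no neighbor, let $w$ be a nonzero vector proportional to no earlier image; one exists because $K^2$ has $|K|+1>h$ directions. For each earlier image $w'\ne w$, the function $z\mapsto[w',z]$ is a bijection from the line $\{z:[w,z]=1\}$ onto $K$. So at most $hq<|K|$ points of the line give one of these functions a value in $K_0$. Taking any other point as $\varphi(a)$ preserves~\eqref{eq:embedding}.
\end{proof}

\section{One exceptional target}\label{sec:domino}

\begin{proposition}\label{prop:domino}
The domino has a deletion host.
\end{proposition}
\begin{proof}
Obtain $G$ from $C_6$ by replacing each vertex with two nonadjacent vertices, and making consecutive pairs complete to each other. This graph is edge-transitive. No two vertices of the domino have the same neighborhood. An induced domino in $G$ would therefore use one vertex from each pair, but such a set induces $C_6$. So $G$ is domino-free.

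Taking $1,2,2,1$ vertices from four consecutive pairs gives an induced copy of $K_{3,3}$ minus an edge. The domino is $K_{3,3}$ minus two disjoint edges. Hence deleting a suitable edge of $G$, and by transitivity any edge, creates an induced domino.
\end{proof}

\section{Proof of the main theorem and a further question}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every clique of $G-f$ is a clique of $G$, so complete graphs have no deletion host. Suppose that a non-complete graph $H$ has none. By Proposition~\ref{prop:reduction}, either $H$ is the domino, or $\comp H$ is a bipartite, $2K_2$-free and $K_{3,3}$-free graph with an edge. The first case contradicts Proposition~\ref{prop:domino}, and the second contradicts Proposition~\ref{prop:bipartite}.
\end{proof}

\begin{corollary}
If $H$ has an edge, then some finite, non-complete, $H$-free graph acquires an induced $H$ whenever an edge is added.
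\end{corollary}
\begin{proof}
Take the complement of a deletion host for $\comp H$.
\end{proof}

The hosts obtained from Lemma~\ref{lem:group} are very large, since its proof twice passes to all permutation actions of a bounded degree. We do not know whether every non-complete graph on $h$ vertices has a deletion host with at most $2^{h^{O(1)}}$ vertices.

\end{document}
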